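\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand\cxi{\mathrm{i}}
\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\cx{{\mathbb C}}
\newcommand\nn{{\mathbb N}}
\newcommand\re{{\mathbb R}}
\newcommand\DD{{\mathbb D}}
\newcommand\eps{\varepsilon}
\newcommand\co[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Complex spherical designs with few inner products}
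\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: Roy and Suda showed that a complex spherical $\cU*\cU$-design of degree $s$ satisfies $|\cU|\le s+1$, and that it carries an association scheme when $|\cU|\ge s$. We prove that $|\cU|\le(\pi/\sqrt{12}+o(1))s$, uniformly over all lower sets $\cU$ and all dimensions $d\ge2$. We also prove that $|\cU|\le C\,d\,s^{1/2+5/(8d-4)}$, which saves a power of $s$ in every fixed dimension. It follows that, for $d\ge 2$, the number of classes of the schemes produced by their theorem is bounded by an absolute constant.

\tableofcontents

\section{Introduction}

A theorem of Delsarte, Goethals and Seidel~\cite{dgs} says that a real spherical $t$-design with $s$ inner products has $t\le 2s$, and carries an association scheme if $t\ge 2s-2$. Regular polygons attain $t=2s$ for every $s$. In higher dimensions, Bannai and Damerell~\cite{bd} showed that equality forces $s\le2$.

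Roy and Suda~\cite{rs} developed the corresponding theory on the unit sphere $\Omega(d)$ of $\cx^d$. There the strength is a \emph{lower set}, that is, a finite subset of $\nn^2$ closed downwards in the product order; $\cl$ denotes downward closure. A finite nonempty set $X\subseteq\Omega(d)$ is a \emph{$\cT$-design} if its averages agree with those of the sphere on all polynomials of bidegree $(k,l)\in\cT$ in the coordinates and their conjugates. Write
\[
A(X)=\{x^*y:x,y\in X,\ x\ne y\},\qquad A^*(X)=\{\alpha\in A(X):|\alpha|<1\}.
\]
The \emph{degree} of $X$ is $s=|A(X)|$, and we put $s^*=|A^*(X)|\le s$. For a lower set $\cU$, let
\[
\cU*\cU=\{(k+l',k'+l):(k,l),(k',l')\in\cU\}.
\]
The central result of~\cite{rs}, Theorem~6.1 there, states that a $\cU*\cU$-design satisfies
\begin{equation}\label{eq:rs}
|\cU|\le s+1,
\end{equation}
that it carries an association scheme if $|\cU|\ge s$, and that it is tight if $|\cU|=s+1$.

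For $d=1$, the $(s+1)$-th roots of unity give equality with $\cU=\cl\{(s,0)\}$. For $d\ge2$, the examples in~\cite{rs} with $|\cU|\ge s$ all have $s\le8$. Later work has concentrated on the cardinality of codes and designs~\cite{ns2,ns3,ksy,wal}. Inequality~\eqref{eq:rs} can also be read as the dimension bound for cubature formulas on a disc. In odd total degree M\"oller~\cite{mol} improved that bound by a term of lower order. We know of no earlier improvement of the leading term in~\eqref{eq:rs}.

We prove the following for $d\ge2$.
\begin{itemize}
\item Theorem~\ref{thm:main}(i) replaces \eqref{eq:rs} by
\[
|\cU|\le\Big(\frac{\pi}{\sqrt{12}}+\eps\Big)s^*+C_\eps ,
\]
where $C_\eps$ depends on neither $d$ nor $\cU$.
\item Theorem~\ref{thm:main}(ii) gives $|\cU|\le C\,d\,s^{\frac12+\frac5{8d-4}}$ with an absolute constant $C$.
\item Theorems~\ref{thm:small} and~\ref{thm:large}, from which these bounds follow, need only that $X$ is a $\cl\{(\tau,\tau)\}$-design. The latter gives $s\ge(\sqrt3/\pi-o(1))\tau^2$, whereas \eqref{eq:rs} gives $s\ge(1/4-o(1))\tau^2$.
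\item Corollary~\ref{cor:schemes} shows that the condition $|\cU|\ge s$ bounds $s$ by an absolute constant.
\end{itemize}

The number $\pi/\sqrt{12}=0.9068\ldots$ enters as the value of the Cohn--Elkies linear program for circle packing~\cite{ce}, which was determined in the recent preprint~\cite{oai}. We use that preprint only to evaluate the constant. With~\cite{ce} alone, the first bound holds with $0.907$ in its place.

Several ingredients come from elsewhere. Section~\ref{sec:small} adapts Falconer's Fourier method for distance sets~\cite{fal}. Lemma~\ref{lem:lp} is a planar form of the linear programming bound for designs~\cite{dgs,yud}; related bounds for sampling measures appear in~\cite{frames}. The passage to local weak limits goes back to Beurling. Antezana, Marzo and Ortega-Cerd\`a~\cite{amo} used a scaling limit to exclude orthogonal bases of reproducing kernels of large degree on a ball, which is the closest precedent for Corollary~\ref{cor:schemes}. Here the weight varies with $d$ and the shape of $\cU$ is arbitrary. We handle this with two trace inequalities (Lemma~\ref{lem:trace}) which use the design itself, and not only its cubature formula.

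Sections~\ref{sec:poly} and~\ref{sec:measure} collect the facts we need about polynomials and designs. Section~\ref{sec:small} treats dimensions that are small compared with the strength. Section~\ref{sec:lp} bounds the number of atoms of a planar measure with a spectral gap, and Section~\ref{sec:large} produces such measures from designs of large dimension. Section~\ref{sec:schemes} returns to association schemes.

\section{Polynomials of the unit disc}\label{sec:poly}

From now on $d\ge2$. The letters $c,C$ denote positive absolute constants which may change from line to line. For $u=(k,l)$ put $|u|=k+l$ and $\|u\|=\max\{k,l\}$. Let $Q_n=\cl\{(n,n)\}$. For a lower set $\cV$, let $P(\cV)$ be the span of the monomials $z^k\co z^{\,l}$ with $(k,l)\in\cV$.

If $x$ is fixed and $y$ is uniform on $\Omega(d)$, then $x^*y$ has distribution
\[
\mathrm{d}\sigma=\rho(z)\dd z,\qquad \rho(z)=\frac{d-1}{\pi}(1-|z|^2)^{d-2},
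\]
on the open unit disc $\DD$, where $\mathrm{d}z$ denotes area. Let $g_u$ be the zonal polynomial of the harmonic space $\Harm(k,l)$. We recall its standard properties; see~\cite[Section 2]{rs}. It is normalized by
\begin{equation}\label{eq:m}
g_u(1)=m_u=\dim\Harm(k,l)=\frac{d+k+l-1}{d-1}\binom{k+d-2}{k}\binom{l+d-2}{l}.
\end{equation}
The polynomial $R_u=g_u/m_u$ satisfies $|R_u|\le1$ on $\DD$ and is given by
\begin{equation}\label{eq:R}
R_{k,l}(z)=\sum_{i=0}^{\min\{k,l\}}(-1)^i\binom ki\binom li\binom{i+d-2}{i}^{-1}z^{k-i}\co z^{\,l-i}(1-|z|^2)^i .
\end{equation}
The polynomials $e_u=g_u/\sqrt{m_u}$ form an orthonormal basis of $L^2(\sigma)$, and those with $u\in\cV$ span $P(\cV)$. Every product $g_ug_v$ is a nonnegative combination of zonal polynomials. In the orthonormal basis the recurrence relation reads
\begin{equation}\label{eq:rec}
ze_{k,l}=c_{k,l}e_{k+1,l}+c_{l-1,k}e_{k,l-1},\qquad
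c_{k,l}^2=\frac{(k+1)(k+d-1)}{(d+k+l)(d+k+l-1)}\le\frac{k+1}{d},
\end{equation}
where the last term of the recurrence is absent if $l=0$.

With $\theta=\arg z$, we also have
\begin{equation}\label{eq:ode}
\begin{aligned}
-\cxi\,\partial_\theta e_u&=(k-l)e_u,\\
-\rho^{-1}\dv\big((1-|z|^2)\rho\nabla e_u\big)-\partial_\theta^2e_u&=|u|(|u|+2d-2)e_u .
\end{aligned}
\end{equation}
Indeed, the second operator is symmetric on polynomials, and it sends $z^k\co z^{\,l}$ to $|u|(|u|+2d-2)z^k\co z^{\,l}-4kl\,z^{k-1}\co z^{\,l-1}$.

Finally, for $k\ge l$ we have $R_{k,l}(z)=z^{k-l}P_l^{(d-2,k-l)}(2|z|^2-1)/\binom{l+d-2}{l}$. The uniform inequality of Haagerup and Schlichtkrull for Jacobi polynomials~\cite[Theorem 1.1]{hs} therefore takes the following form.

\begin{theorem}\label{thm:hs}
For all $d\ge2$, $(k,l)\in\nn^2$ and $0<|z|<1$,
\[
|R_{k,l}(z)|\le\frac{C\,(k+l+d-1)^{-1/4}}{|z|^{1/2}(1-|z|^2)^{d/2-3/4}}
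\left[\binom{k+d-2}{k}\binom{l+d-2}{l}\right]^{-1/2}.
\]
\end{theorem}

\section{The inner product measure of a design}\label{sec:measure}

Let $X$ be a $Q_\tau$-design with $\tau\ge2$. Define
\[
\mu=\frac1{|X|^2}\sum_{x,y\in X}\delta_{x^*y},\qquad
F_u=\frac1{|X|}\big(g_u(x^*y)\big)_{x,y\in X},\qquad a_u=\int g_u\dd\mu .
\]
The atoms of $\mu$ in $\DD$ are the elements of $A^*(X)$. The measures $\mu$ and $\sigma$ agree on $P(Q_\tau)$, so $a_{0,0}=1$ and $a_u=0$ for $0<\|u\|\le\tau$. Expanding in zonal polynomials gives
\begin{equation}\label{eq:expand}
\int p\dd\mu=\sum_w a_w\int p\,\co{R_w}\dd\sigma
\end{equation}
for every polynomial $p$. If $\cV*\cV\subseteq Q_\tau$, then
\begin{equation}\label{eq:iso}
\int\co pq\dd\mu=\int\co pq\dd\sigma\qquad(p,q\in P(\cV)).
\end{equation}
In particular, for $n=\lfloor\tau/2\rfloor$, no nonzero element of $(1-|z|^2)P(Q_{n-1})$ vanishes on $A^*(X)$. Thus
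\begin{equation}\label{eq:trivial}
s^*\ge\lfloor\tau/2\rfloor^2\ge\tau^2/9 .
\end{equation}

By the addition theorem, $F_u$ is positive semidefinite with trace $m_u$. Hence $a_u\ge0$ and
\[
\int\co{g_u}g_v\dd\mu=\tr(F_uF_v)\ge0 .
\]
If $|u|\le\tau$, an orthonormal basis of $\Harm(k,l)$ remains orthonormal on $X$, so $F_u$ is an orthogonal projection. For the same reason $\sum_{v\in Q_n}F_v$ is an orthogonal projection when $2n\le\tau$; see~\cite[Lemma 3.2]{rs}.

\begin{lemma}\label{lem:trace}
Let $X$ be a $Q_\tau$-design with $\tau\ge2$.
\begin{enumerate}[(i)]
\item If $|u|\le\tau$, then $0\le\int\co{e_u}e_v\dd\mu\le\sqrt{m_v/m_u}$ for every $v$.
\item For every integer $M\ge\tau$, we have $\sum_{w\in Q_M}a_w\le(4M/\tau)^{2d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $F_u$ is a projection, $\tr(F_uF_v)\le\tr F_v=m_v$. Divide by $\sqrt{m_um_v}$.

(ii) Put $n=\lfloor\tau/2\rfloor$ and $K_i=\sum_{u\in Q_i}g_u$. Since $\sum_{v\in Q_n}F_v$ is a projection,
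\[
\int K_{M+n}\co{K_n}\dd\mu\le\sum_{u\in Q_{M+n}}\tr F_u=K_{M+n}(1).
\]
Apply \eqref{eq:expand} to the left side. The coefficient of $a_w$ is $\int K_{M+n}\co{K_nR_w}\dd\sigma$. It is nonnegative, because $K_nR_w$ is a nonnegative combination of zonal polynomials. If $w\in Q_M$, then $K_nR_w\in P(Q_{M+n})$, and the coefficient equals $K_n(1)R_w(1)=K_n(1)$. Therefore
\[
\sum_{w\in Q_M}a_w\le K_{M+n}(1)/K_n(1).
\]
Summing $m_{k,l}=\binom{k+d-1}{d-1}\binom{l+d-1}{d-1}-\binom{k+d-2}{d-1}\binom{l+d-2}{d-1}$ over $Q_i$ gives
\[
K_i(1)=\binom{i+d}{d}^2-\binom{i+d-1}{d}^2=\frac{2i+d}{d}\binom{i+d-1}{d-1}^2 .
\]
This is a polynomial in $i$ of degree $2d-1$ with nonnegative coefficients. So the quotient is at most $(1+M/n)^{2d-1}\le(4M/\tau)^{2d-1}$.
\end{proof}

\section{Bounds in small dimension}\label{sec:small}

When $d$ is much smaller than $\tau$, the zonal polynomials of high degree are small on the annulus
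\[
Y=\{z:1/64\le|z|\le1/32\}.
\]
Together with Lemma~\ref{lem:trace}(ii), this forces $\mu$ to resemble $\sigma$ on $Y$ for polynomials of degree far beyond $\tau$.

\begin{lemma}\label{lem:decay}
If $\|w\|\ge d$, then $|R_w|\le C^d(d/\|w\|)^{d-7/4}$ on $Y$.
\end{lemma}

\begin{proof}
We may assume that $w=(k,l)$ with $k\ge l$. If $l\ge k/2$, then both binomial coefficients in Theorem~\ref{thm:hs} are at least $(k/2d)^{d-2}$, and $(k+l+d-1)^{-1/4}\le(d/k)^{1/4}$. This gives the bound. If $l<k/2$, then \eqref{eq:R} shows that on $Y$
\[
|R_w(z)|\le2^{k+l}|z|^{k-l}\le2^{3k/2}32^{-k/2}=2^{-k}\le(d/k)^d ,
\]
where the last step uses $2^x\ge x$. Since $d\le k$, this suffices.
\end{proof}

\begin{lemma}\label{lem:space}
There is an absolute positive integer $B$ with the following property. For each $n\ge d$ there is a subspace $V\subseteq P(Q_{Bn})$ of dimension $(n+1)^2$ whose elements vanish on the unit circle and satisfy
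\[
\int_{\DD\setminus Y}|p|^2\dd\sigma\le2^{-n}\int|p|^2\dd\sigma .
\]
\end{lemma}

\begin{proof}
On the closed disc, $\psi=|z|^2(1-|z|^2)^{2000}$ is maximal only on the circle $|z|^2=1/2001$, which is interior to $Y$. Fix a closed square $S\subseteq Y$ and $0<\lambda<1$ such that $\sup_{\DD\setminus Y}\psi\le\lambda\min_S\psi$.

Let $q\in P(Q_n)$. Expanding $q$ in products of Legendre polynomials on $S$ gives $\sup_\DD|q|^2\le C^n\int_S|q|^2\dd z$. On $S$ we have $\rho\ge2^{-d}/\pi\ge2^{-n}/\pi$. So for every positive integer $b$,
\[
\int_{\DD\setminus Y}|\psi^{bn}q|^2\dd\sigma\le(C\lambda^{2b})^n\int_S|\psi^{bn}q|^2\dd\sigma .
\]
Fix $b$ with $C\lambda^{2b}\le1/2$ and take $V=\psi^{bn}P(Q_n)$.
\end{proof}

\begin{theorem}\label{thm:small}
Let $d,\tau\ge2$ and $\gamma=\frac{4d-7}{4d+3}$. Every $Q_\tau$-design in $\Omega(d)$ satisfies
\[
s^*\ge c\,\tau^2(\tau/d)^{2\gamma}.
\]
\end{theorem}

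\begin{proof}
By \eqref{eq:trivial} we may assume that $d\le\tau$. Let $n\ge\tau$, take $V$ from Lemma~\ref{lem:space}, and let $p\in V$ have $\int|p|^2\dd\sigma=1$. Since $|p|^2\in P(Q_{2Bn})$, equation \eqref{eq:expand} gives
\[
\Big|\int|p|^2\dd\mu-1\Big|\le\sum_{\tau<\|w\|\le2Bn}a_w\Big(\sup_Y|R_w|+2^{-n}\Big).
\]
In this range $2^{-n}\le(d/n)^d\le(2Bd/\|w\|)^d$. By Lemma~\ref{lem:decay}, the expression in parentheses is therefore at most $C^d(d/\|w\|)^{d-7/4}$. By Lemma~\ref{lem:trace}(ii), the terms with $2^i\tau<\|w\|\le2^{i+1}\tau$ contribute at most
\[
(2^{i+3})^{2d-1}\,C^d\Big(\frac d{2^i\tau}\Big)^{d-7/4}.
\]
Summing over $i\ge0$ with $2^i\tau<2Bn$, we find an absolute constant $C_1$ such that
\[
\Big|\int|p|^2\dd\mu-1\Big|\le C^d\Big(\frac n\tau\Big)^{d+3/4}\Big(\frac d\tau\Big)^{d-7/4}
\le\Big(\frac nT\Big)^{d+3/4},\qquad T:=\frac{\tau}{C_1}\Big(\frac\tau d\Big)^{\gamma}.
\]
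If $T>\tau$, take $n=\lceil T\rceil-1$. Then $\int|p|^2\dd\mu>0$, so no nonzero element of $V$ vanishes on $A^*(X)$. Hence $s^*\ge(n+1)^2\ge T^2$. If $T\le\tau$, then \eqref{eq:trivial} gives $s^*\ge T^2/9$.
\end{proof}

\section{LP bounds in the plane}\label{sec:lp}

We write $\widehat g(\xi)=\int_{\re^2}g(y)e^{-\cxi\xi\cdot y}\dd y$. An \emph{ellipse} will mean an open elliptical region $E$ centred at the origin, and $|E|$ is its area. The \emph{Cohn--Elkies constant} of the plane is
\[
\Delta=\inf\ |E|\,H(0)/\widehat H(0),
\]
where $H$ runs over real Schwartz functions with $H\le0$ outside $2E$, $\widehat H\ge0$ and $\widehat H(0)>0$. A linear change of variables shows that $\Delta$ does not depend on $E$. Cohn and Elkies~\cite{ce} showed that $\pi/\sqrt{12}\le\Delta<0.907$, and by~\cite{oai},
\[
\Delta=\pi/\sqrt{12}.
\]

\begin{definition}
A positive measure $\nu$ on $\re^2$ \emph{has gap $2E$} if all Schwartz functions are $\nu$-integrable, and $\int g\dd\nu=\int g\dd y$ whenever $\widehat g\in C_c^\infty(2E)$.
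\end{definition}

\begin{lemma}\label{lem:lp}
If $\nu$ has gap $2E$, then the number of points of $\supp\nu$ in the disc $|y|<R$ is at least
\[
\Big(\frac{|E|}{4\pi^2\Delta}-o(1)\Big)\pi R^2\qquad(R\to\infty).
\]
The error term depends only on $E$ and $R$.
\end{lemma}

\begin{proof}
Fix $0<\eps<1$. Let $H$ be admissible in the definition of $\Delta$ for the ellipse $E'=(1-\eps)E$, with $|E'|H(0)/\widehat H(0)\le\Delta+\eps$.

Next choose a positive integer $m$ and a function $\psi\ge0$ with $\widehat\psi\in C_c^\infty$ such that
\[
\int\psi(y)(1-|y|^{2m})\dd y>\pi-\eps,\qquad\int\psi^2\dd y<\pi+\eps .
\]
To do so, take $m$ so large that these inequalities hold for the indicator of the unit disc. They then hold for the square of a suitable smooth bump function. They persist when the bump is replaced by a close real approximation in the Schwartz topology with compactly supported Fourier transform.

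Put $\psi_R(y)=\psi(y/R)$, and let $\nu_R$ be the finite measure $\psi_R\nu$. For large $R$, the gap gives $\widehat{\nu_R}=\widehat{\psi_R}$ on $2E'$. By the sign conditions on $H$ and Plancherel's theorem,
\begin{align*}
\widehat H(0)\sum_y\nu_R(\{y\})^2&\le\iint\widehat H(y-y')\dd\nu_R(y)\dd\nu_R(y')=\int H\,|\widehat{\nu_R}|^2\dd\xi\\
&\le\int_{2E'}H\,|\widehat{\psi_R}|^2\dd\xi\le4\pi^2H(0)(\pi+\eps)R^2
\end{align*}
for large $R$. The gap also applies to $\psi_R(y)(1-|y/R|^{2m})$, so
\[
\nu_R(\{|y|<R\})\ge\int\psi_R(y)(1-|y/R|^{2m})\dd\nu\ge(\pi-\eps)R^2 .
\]
If $\supp\nu$ has finitely many points in the disc, then by the Cauchy--Schwarz inequality their number is at least
\[
\frac{(\pi-\eps)^2}{\pi+\eps}\cdot\frac{|E'|}{4\pi^2(\Delta+\eps)}\,R^2 .
\]
The required size of $R$ did not depend on $\nu$, and $\eps$ was arbitrary.
\end{proof}

The lemma is sharp. Take a densest lattice packing by translates of $E$, and let $\nu$ be the suitably normalized counting measure of $2\pi$ times the dual lattice.

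\section{Bounds in large dimension}\label{sec:large}

This section proves the following bound.

\begin{theorem}\label{thm:large}
For every $\eps>0$ there is a number $\tau_0$ such that, for all $d\ge2$ and $\tau\ge\tau_0$, every $Q_\tau$-design in $\Omega(d)$ satisfies
\[
s^*\ge\Big(\frac1{2\Delta}-\eps\Big)\tau^2=\Big(\frac{\sqrt3}\pi-\eps\Big)\tau^2 .
\]
\end{theorem}

Suppose that $X_1,X_2,\ldots$ are counterexamples for a fixed $\eps$, with $\tau\to\infty$. We usually omit the index $j$ of $X_j$ from $\tau$, $d$, $\mu$ and related objects. Since $\gamma\ge1/11$, Theorem~\ref{thm:small} shows that $\tau/d$ is bounded. After passing to a subsequence,
\[
\tau/d\to\beta\in[0,\infty).
\]
In particular $d\to\infty$. We will magnify $A^*(X)$ around a point and show that every limit has a gap.

\subsection*{Local coordinates}

Put $h=(\tau d)^{-1/2}$ and $r_0^2=(\beta+2)/(\beta+1)^2$. Fix $\zeta=r\omega\in\cx$ with $|\omega|=1$ and $0<r<r_0$, and let $a=1-\beta r^2>0$. Introduce the coordinate $y=y_1+\cxi y_2$ by
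\[
z=h\omega(\tau r+y).
\]
The point $y=0$ is $z_0=h\tau\zeta$. We have $|z_0|^2\to1-a$ and $|z|^2=|z_0|^2+(2ry_1+|y|^2/\tau)/d$. Hence
\begin{equation}\label{eq:coef}
1-|z|^2\to a,\qquad\rho(z)/\rho(z_0)\to e^{-2ry_1/a},
\end{equation}
locally uniformly in $y$, with all derivatives. In particular, the region $D_j$ of the $y$-plane corresponding to $\DD$ eventually contains any given compact set.

Define an isometry $U:L^2(\sigma)\to L^2(\re^2)$, with range $L^2(D_j)$, by
\[
(Up)(y)=h\sqrt{\rho(z)}\,p(z)\quad(y\in D_j).
\]
Let $\nu_j$ be the measure with mass $\mu(\{\alpha\})/(h^2\rho(\alpha))$ at the point $y$ corresponding to $\alpha$, for each $\alpha\in A^*(X)$. For polynomials $p,q$,
\begin{equation}\label{eq:nu}
\int\co{Up}\;Uq\dd\nu_j=\int_\DD\co pq\dd\mu .
\end{equation}

For $\xi\in\re^2$, let $N(\xi)$ be the positive solution of
\[
\beta N^2+2N=a\xi_1^2+\xi_2^2+r^2/a ,
\]
and put
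\[
\kappa(\xi)=\Big(\frac{N(\xi)+r\xi_2}2,\ \frac{N(\xi)-r\xi_2}2\Big).
\]
The map $\kappa$ is real analytic and proper. The identity
\[
(\beta N^2+2N)-(\beta r^2\xi_2^2+2r|\xi_2|)=a\xi_1^2+(a|\xi_2|-r)^2/a
\]
shows that both coordinates of $\kappa(\xi)$ are nonnegative, and positive if $\xi_1\ne0$. Finally, let
\begin{equation}\label{eq:E}
E_r=\{\xi:N(\xi)<1\}=\{\xi:a\xi_1^2+\xi_2^2<\beta+2-r^2/a\}.
\end{equation}
This ellipse is nonempty because $r<r_0$.

The next lemma says that a wave of frequency $\xi$ near $z_0$ is made of the polynomials $e_u$ with $u$ close to $\tau\kappa(\xi)$.

\begin{lemma}\label{lem:packet}
Fix $f,\chi\in C_c^\infty(\re^2)$. Define an operator $T$ on $L^2(\sigma)$ by $Te_u=f(u/\tau)e_u$, and let $p_j$ be the polynomial $TU^*\chi$. Let $\phi$ be the Schwartz function with $\widehat\phi=(f\circ\kappa)\widehat\chi$. Then:
\begin{enumerate}[(i)]
\item $Up_j\to\phi$ in $L^2(\re^2)$ and uniformly on compact sets.
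\item The integrals $\int(1+|y|^2)|p_j|^2\dd\sigma$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define commuting self-adjoint operators $L_j,M_j$ on $L^2(\re^2)$ by
\[
L_jUe_u=h^2|u|(|u|+2d-2)\,Ue_u,\qquad M_jUe_{k,l}=\frac{k-l}\tau\,Ue_{k,l},
\]
and by zero on the orthogonal complement of the range of $U$. By \eqref{eq:ode} and integration by parts, their action on $C_c^\infty(D_j)$, and on the images of polynomials, is given in $D_j$ by
\begin{align*}
M_j\psi&=-\cxi\big((r+y_1/\tau)\partial_2-(y_2/\tau)\partial_1\big)\psi,\\
L_j\psi&=-\rho^{-1/2}\dv_y\big((1-|z|^2)\rho\,\nabla_y(\rho^{-1/2}\psi)\big)+\tfrac\tau dM_j^2\psi .
\end{align*}
By \eqref{eq:coef}, the coefficients converge locally, with all derivatives, to those of
\[
M=-\cxi r\partial_2,\qquad L=-a\partial_1^2-\partial_2^2+r^2/a .
\]
So for $\psi\in C_c^\infty(\re^2)$,
\[
\big((L_j\pm\cxi)^{-1}-(L\pm\cxi)^{-1}\big)(L\pm\cxi)\psi=(L_j\pm\cxi)^{-1}(L-L_j)\psi\to0 .
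\]
The vectors $(L\pm\cxi)\psi$ are dense, so the resolvents of $L_j$ converge strongly to those of $L$. The same holds for $M_j$ and $M$. By the Stone--Weierstrass theorem, $\Theta(L_j,M_j)\to\Theta(L,M)$ strongly for every continuous $\Theta$ on $[0,\infty)\times\re$ vanishing at infinity.

For large $j$ we have $Up_j=\Theta_j(L_j,M_j)\chi$, where
\[
\Theta_j(x,x')=f\Big(\frac{t+x'}2,\frac{t-x'}2\Big),\qquad\tfrac\tau dt^2+2\big(1-\tfrac1d\big)t=x,\quad t\ge0 .
\]
These functions converge uniformly to the function $\Theta$ defined in the same way from $\beta t^2+2t=x$. The operator $\Theta(L,M)$ is the Fourier multiplier $f\circ\kappa$. This proves convergence in $L^2$.

Only indices with $|u|=O(\tau)$ occur in $p_j$, so $L_jUp_j$ is bounded in $L^2$. By the interior elliptic estimate~\cite[Theorem 9.11]{gt}, the sequence $Up_j$ is bounded in the Sobolev space $W^{2,2}$ on every fixed disc. In the plane this space embeds compactly in the continuous functions on the closed disc. So the convergence is locally uniform.

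(ii) The operators $T$ are uniformly bounded. Since $y=\co\omega z/h-\tau r$,
\[
yp_j=TU^*(y\chi)+\co\omega h^{-1}(zT-Tz)U^*\chi .
\]
By \eqref{eq:rec}, $zT-Tz$ is a sum of two weighted shifts. Each weight is a recurrence coefficient times a difference of values of $f$ at points $1/\tau$ apart. It vanishes unless $|u|=O(\tau)$, and it is then $O(\sqrt{\tau/d}\cdot\tau^{-1})=O(h)$. So $yp_j$ is bounded in $L^2(\sigma)$.
\end{proof}

\subsection*{The gap}

To use Lemma~\ref{lem:trace}(i) we need the growth rate of $m_u$. For $x_1,x_2\ge0$, put $\Phi(x_1,x_2)=\varphi(x_1)+\varphi(x_2)$, where
\[
\varphi(x)=\int_0^x\log\Big(1+\frac1{\beta t}\Big)\dd t\quad\text{if }\beta>0,\qquad\varphi(x)=x\quad\text{if }\beta=0 .
\]
Let $\ell_j=\tau$ if $\beta>0$, and $\ell_j=\tau\log(d/\tau)$ if $\beta=0$. Then
\begin{equation}\label{eq:growth}
\log m_u=\ell_j\big(\Phi(u/\tau)+o(1)\big)\qquad\text{uniformly for }|u|\le\tau .
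\end{equation}
This follows from \eqref{eq:m} and $\log\binom{k+d-2}k=\sum_{i=1}^k\log(1+\frac{d-2}i)$. For $\beta>0$ one compares the sum with the integral, and for $\beta=0$ the sum is $k\log(d/\tau)+O(\tau)$.

\begin{lemma}\label{lem:split}
Every nonzero $\eta\in2E_r$ can be written as $\xi'-\xi$ with $\xi,\xi'\in E_r$ and $\Phi(\kappa(\xi))\ne\Phi(\kappa(\xi'))$.
\end{lemma}

\begin{proof}
The function $\Psi=\Phi\circ\kappa$ is even in each variable and strictly increasing in $|\xi_1|$. If $\eta_1\ne0$, take $\xi=-\eta/2+(\delta,0)$ and $\xi'=\eta/2+(\delta,0)$ with small $\delta>0$.

If $\eta_1=0$, fix $\delta>0$ with $(\delta,\pm\eta_2/2)\in E_r$. Both coordinates of $\kappa(\delta,t)$ are positive, so $t\mapsto\Psi(\delta,t)$ is real analytic on $\re$. It tends to infinity with $|t|$, so it is not periodic. Hence the analytic function $\Psi(\delta,t+\eta_2/2)-\Psi(\delta,t-\eta_2/2)$ is nonzero for some arbitrarily small $t$. Such a $t$ gives the required pair.
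\end{proof}

\begin{lemma}\label{lem:gap}
Every subsequence of $(\nu_j)$ has a further subsequence converging vaguely to a measure $\nu$ with gap $2E_r$.
\end{lemma}

\begin{proof}
Call $f\in C_c^\infty(\re^2)$ \emph{narrow} if its support lies in $\{x_1\le b_1,\ x_2\le b_2\}$ for some $b_1,b_2\ge0$ with $b_1+b_2<1$. If $\xi\in E_r$, then every $f$ supported close enough to $\kappa(\xi)$ is narrow.

For narrow $f$, the polynomials $p_j$ and $yp_j$ of Lemma~\ref{lem:packet} lie in $P(\cV)$, where $\cV=\cl\{(\lfloor b_1\tau\rfloor+1,\lfloor b_2\tau\rfloor)\}$. For large $j$ we have $\cV*\cV\subseteq Q_\tau$. So \eqref{eq:iso} and Lemma~\ref{lem:packet} give
\begin{equation}\label{eq:tight}
\int|p_j|^2\dd\mu\to\int|\phi|^2\dd y,\qquad\int|y|^2|p_j|^2\dd\mu=O(1).
\end{equation}

\emph{Existence of a limit.} Choose a narrow $f$ with $f(\kappa(0))\ne0$, and choose $\chi$ so that $\phi(0)\ne0$. Translating $\chi$ translates $\phi$. By \eqref{eq:nu}, \eqref{eq:tight} and local uniform convergence, there are $\delta,K>0$ such that
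\[
\limsup_j\nu_j(\{|y-y_0|<\delta\})\le K\qquad\text{for every }y_0 .
\]
Hence a further subsequence converges vaguely to a measure $\nu$ which gives mass at most $K$ to every open disc of radius $\delta$. In particular, $\nu$ is tempered.

Let $(f,\chi)$ and $(f',\chi')$ be two pairs with $f,f'$ narrow. They give $p_j,\phi$ and $p_j',\phi'$ respectively. By \eqref{eq:tight} and the Cauchy--Schwarz inequality, the region $|y|>R$ contributes $O(R^{-2})$ to $\int|p_jp_j'|\dd\mu$, uniformly in $j$. For large $j$ this region contains the circle $|z|=1$. Inserting a continuous cutoff, and using \eqref{eq:nu} and Lemma~\ref{lem:packet}(i), we get
\begin{equation}\label{eq:limit}
\int\co\phi\phi'\dd\nu=\lim_j\int\co{p_j}p_j'\dd\mu .
\end{equation}

\emph{Evaluation of the limit.} Let $\eta\in2E_r$. If $\eta=0$, take $\xi=\xi'=0$, and let $f=f'$ be narrow and equal to $1$ near $\kappa(0)$. By \eqref{eq:iso}, the limit in \eqref{eq:limit} is $\int\co\phi\phi'\dd y$.

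If $\eta\ne0$, take $\xi,\xi'$ from Lemma~\ref{lem:split}. Choose narrow $f,f'$ equal to $1$ near $\kappa(\xi),\kappa(\xi')$ respectively. Take their supports so small that the values of $\Phi$ on one are bounded away from its values on the other. Suppose that $e_u$ occurs in $p_j$ and $e_v$ in $p_j'$. Then $|u|,|v|\le\tau$. By \eqref{eq:growth}, there is a fixed $b>0$ such that, for large $j$, one of $m_u/m_v$ and $m_v/m_u$ is at most $e^{-2b\tau}$. So Lemma~\ref{lem:trace}(i) gives
\[
\Big|\int\co{e_u}e_v\dd\mu\Big|\le e^{-b\tau}.
\]
Each of $p_j,p_j'$ has bounded norm in $L^2(\sigma)$ and $O(\tau^2)$ nonzero coefficients. Therefore $\int\co{p_j}p_j'\dd\mu=O(\tau^2e^{-b\tau})$, and the limit in \eqref{eq:limit} is $0$. In this case $\int\co\phi\phi'\dd y=0$ too, since $\widehat\phi$ and $\widehat{\phi'}$ have disjoint supports.

In both cases we have shown that
\begin{equation}\label{eq:pair}
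\int\co\phi\phi'\dd\nu=\int\co\phi\phi'\dd y .
\end{equation}

\emph{Conclusion.} Since $\nu$ is tempered, \eqref{eq:pair} extends by continuity to Schwartz functions $\chi,\chi'$. It therefore holds for all Schwartz functions $\phi,\phi'$ whose Fourier transforms are supported close enough to $\xi,\xi'$ respectively.

Let $\widehat g$ be smooth and supported in a small neighbourhood of $\eta$. Fix $\psi$ with $\widehat\psi\in C_c^\infty$ and $\psi(0)=1$. Apply \eqref{eq:pair} to $\phi(y)=e^{\cxi\xi\cdot y}\psi(ty)$ and $\phi'(y)=e^{\cxi\xi\cdot y}g(y)$, and let $t\to0$. Dominated convergence gives $\int g\dd\nu=\int g\dd y$. A partition of unity extends this to all $\widehat g\in C_c^\infty(2E_r)$.
\end{proof}

\subsection*{Counting the inner products}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
For $\zeta\in\cx$ and a positive integer $R$, let $J_j(\zeta,R)$ be the number of $\alpha\in A^*(X_j)$ with $|\alpha/h-\tau\zeta|<R$. Then
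\[
\frac{s^*}{\tau^2}=\int_\cx\frac{J_j(\zeta,R)}{\pi R^2}\dd\zeta .
\]
For $0<|\zeta|<r_0$, the number $J_j(\zeta,R)$ counts the atoms of $\nu_j$ in $|y|<R$. Take a subsequence along which it tends to its lower limit, and apply Lemma~\ref{lem:gap}. Every point of $\supp\nu$ is a limit of atoms of the measures $\nu_j$. So the lower limit is at least the number of points of $\supp\nu$ in $|y|<R$. Since Lemma~\ref{lem:lp} is uniform in $\nu$,
\[
\liminf_{R\to\infty}\ \liminf_{j\to\infty}\frac{J_j(\zeta,R)}{\pi R^2}\ge\frac{|E_{|\zeta|}|}{4\pi^2\Delta}.
\]
Two applications of Fatou's lemma give
\[
\liminf_j\frac{s^*}{\tau^2}\ge\frac1{4\pi^2\Delta}\int_0^{r_0}|E_r|\,2\pi r\dd r .
\]
By \eqref{eq:E}, $|E_r|=\pi a^{-1/2}(\beta+2-r^2/a)$. For $\beta=0$ the integral is $2\pi^2$. For $\beta>0$, the substitution $a=t^2$ turns it into
\[
\frac{2\pi^2}{\beta^2}\int_{1/(1+\beta)}^1\big((1+\beta)^2-t^{-2}\big)\dd t=2\pi^2 .
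\]
Thus $\liminf s^*/\tau^2\ge1/(2\Delta)$, contrary to the choice of the designs $X_j$.
\end{proof}

\section{Association schemes}\label{sec:schemes}

We can now sharpen \eqref{eq:rs} for arbitrary lower sets.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $\cU$ be a nonempty lower set, and let $X\subseteq\Omega(d)$ be a $\cU*\cU$-design with degree $s\ge1$. Then:
\begin{enumerate}[(i)]
\item For every $\eps>0$ there is a constant $C_\eps$, depending only on $\eps$, such that
\[
|\cU|\le(\Delta+\eps)s^*+C_\eps=\Big(\frac\pi{\sqrt{12}}+\eps\Big)s^*+C_\eps .
\]
\item There is an absolute constant $C$ such that $|\cU|\le C\,d\,s^{\frac12+\frac5{8d-4}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tau=\max\{|u|:u\in\cU\}$, so that $|\cU|\le\binom{\tau+2}2$. The lower set $\cU*\cU$ contains $(\tau,\tau)$, so $X$ is a $Q_\tau$-design.

(i) If $\tau$ is large in terms of $\eps$, then Theorem~\ref{thm:large} gives $\binom{\tau+2}2\le(\Delta+\eps)s^*$. Otherwise $|\cU|$ is bounded in terms of $\eps$.

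(ii) If $\tau\le1$, then $|\cU|\le3$. If $\tau\ge2$, then Theorem~\ref{thm:small} gives
\[
|\cU|\le\tfrac32\tau^2\le C\,d^{2\gamma/(1+\gamma)}s^{1/(1+\gamma)}.
\]
Here $2\gamma/(1+\gamma)<1$ and $1/(1+\gamma)=\frac12+\frac5{8d-4}$.
\end{proof}

\begin{corollary}\label{cor:schemes}
There is an absolute constant $s_0$ such that, under the hypotheses of Theorem~\ref{thm:main}:
\begin{enumerate}[(i)]
\item If $|\cU|\ge0.907\,s$, then $s\le s_0$. In particular, every association scheme obtained from~\cite[Theorem 6.1]{rs} in dimension $d\ge2$ has at most $s_0$ classes.
\item If $|\cU|\ge0.907\,s^*$, then $s^*\le s_0$.
\end{enumerate}
Moreover, for every $K>0$, the condition $s\le K|\cU|$ bounds $s$ and $|X|$ in terms of $d$ and $K$.
\end{corollary}

\begin{proof}
For (i) and (ii), use Theorem~\ref{thm:main}(i) with $\Delta+\eps<0.907$. For the last statement, the exponent of $s$ in Theorem~\ref{thm:main}(ii) is at most $11/12$, so $s$ is bounded. Then $|X|\le\sum_{k=0}^sm_{k,0}=\binom{d+s}d$ by~\cite[Theorem 4.2(ii)]{rs}.
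\end{proof}

Part (ii) also covers the criterion of~\cite[Theorem 8.1(ii)]{rs} for antipodal designs, when the rows of its Jacobi matrix are indexed by $A^*(X)$. In that case $|\cU|=s^*$.

\begin{example}
The gain is larger when $\cU$ is not a triangle. For $\cU=\cl\{(n,n)\}$ we have $\tau=2n$, so Theorem~\ref{thm:large} gives $s\ge(4\sqrt3/\pi-o(1))|\cU|$. Thus $s>2.2\,|\cU|$ for large $n$, in every dimension $d\ge2$.
\end{example}

\begin{remark}
Two questions are not settled here. First, Lemma~\ref{lem:lp} is sharp, but we do not know whether any designs approach the constant in Theorem~\ref{thm:main}(i). By part (ii), a sequence with $s\to\infty$ and $|\cU|/s$ bounded away from zero must have $d\to\infty$. Second, the compactness argument gives no value for $s_0$. In particular, we have not decided whether $|\cU|\ge s$ forces $s\le8$ when $d\ge2$.
\end{remark}

\begin{thebibliography}{99}

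\bibitem{amo} J. Antezana, J. Marzo and J. Ortega-Cerd\`a, Necessary conditions for interpolation by multivariate polynomials, \emph{Comput. Methods Funct. Theory} 21 (2021).

\bibitem{bd} E. Bannai and R. M. Damerell, Tight spherical designs I, \emph{J. Math. Soc. Japan} 31 (1979), 199--207.

\bibitem{ce} H. Cohn and N. Elkies, New upper bounds on sphere packings I, \emph{Ann. of Math.} 157 (2003), 689--714.

\bibitem{dgs} P. Delsarte, J. M. Goethals and J. J. Seidel, Spherical codes and designs, \emph{Geom. Dedicata} 6 (1977), 363--388.

\bibitem{fal} K. J. Falconer, On the Hausdorff dimensions of distance sets, \emph{Mathematika} 32 (1985), 206--212.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{hs} U. Haagerup and H. Schlichtkrull, Inequalities for Jacobi polynomials, \emph{Ramanujan J.} 33 (2014), 227--246; arXiv:1201.0495.

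\bibitem{ksy} W.-J. Kao, S. Suda and W.-H. Yu, Semidefinite programming bounds for complex spherical codes, arXiv:2204.04108.

\bibitem{mol} H. M. M\"oller, Kubaturformeln mit minimaler Knotenzahl, \emph{Numer. Math.} 25 (1976), 185--200.

\bibitem{ns2} H. Nozaki and S. Suda, Complex spherical codes with two inner products, arXiv:1503.01575.

\bibitem{ns3} H. Nozaki and S. Suda, Complex spherical codes with three inner products, arXiv:1509.02999.

\bibitem{oai} OpenAI, A sharp Fourier certificate for planar circle packing, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{rs} A. Roy and S. Suda, Complex spherical designs and codes, arXiv:1104.4692.

\bibitem{wal} S. Waldron, Real and complex spherical designs and their Gramian, arXiv:2511.07452.

\bibitem{yud} V. A. Yudin, Lower bounds for spherical designs, \emph{Izv. Math.} 61 (1997), 673--683.

\bibitem{frames} \emph{A linear programming characterization of the density--stability trade-off for exponential frames}, arXiv:2612.22017.

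\end{thebibliography}

\end{document}
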